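\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title{The generalized Gaeta Theorem by exchanging a column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We give a short proof of Gorla's theorem that a scheme of the
expected codimension, defined by the minors of a given size of a polynomial
matrix, arises from a linear variety by ascending elementary G-biliaisons. We
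exchange one column of the matrix for a general column of lower degree. The
heights involved are then controlled by Krull's Principal Ideal Theorem, and the
biliaison comes from the linearity of a determinant in one column.

\section*{Introduction}

This paper concerns the G-biliaison of schemes defined by minors.
Gaeta~\cite{ga53} linked the codimension two schemes defined by maximal minors to
complete intersections. Kleppe, Migliore, Mir\'o-Roig, Nagel, and
Peterson~\cite{kl01} did so in any codimension by means of Gorenstein links, and
Hartshorne~\cite{ha07} obtained the same schemes from linear varieties by
ascending G-biliaisons. Gorla~\cite{go08} extended Hartshorne's statement to
minors of any size. These results are motivated by the question of whether all
arithmetically Cohen-Macaulay schemes are glicci, that is, in the G-liaison class
of a complete intersection. See~\cite{so26} for recent progress on it.

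Our purpose is to simplify the proof of Gorla's theorem
(\cite[Theorem~3.1]{go08}; we refer throughout to the arXiv version). Most of
that proof is devoted to heights. A column is deleted using a theorem of
Bruns~\cite{br81}, a generalized row is deleted using the theory of good
determinantal schemes~\cite{kr00}, and an entry is deleted by an induction over
ladders. The linear equivalence is then deduced from quadratic identities among
minors, proven in~\cite{go07}.

None of these steps is needed here. We write the matrix as $[O|u]$, where $u$ is
a column, and compare it with $[O|v]$ for a general column $v$ of lower degree.
The ideals of $t$-minors of the two matrices define divisors on the scheme with
ideal $I_t(O)+I_{t+1}[O|u|v]$. At the generic points of this scheme $u$ is a
multiple of $v$ modulo the columns of $O$, and the multiplier is the linear
equivalence.

In suitable bases these biliaisons are Gorla's (Remark~\ref{same}), and the
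multiplier is the ratio of minors used in \cite{ha07} and~\cite{go08}. The
contribution of this paper is the proof that they exist. The device of adjoining
variables so that Krull's theorem applies is in the spirit of \cite{br81}
and~\cite{ei01}. As in~\cite{go08}, we take for granted the classical results on
generic matrices and their specializations, recalled in Theorem~\ref{classical}.

Section~1 contains the definitions and these classical results. The hypothesis
in~\cite{go08} is slightly weaker than the existence of degrees for the rows and
columns, and Lemma~\ref{dich} shows that this adds just one explicit family of
matrices. In Section~2 we compute the heights (Proposition~\ref{heights}).
Section~3 constructs the biliaisons and proves the main result,
Theorem~\ref{main}. A reader who only needs matrices of maps of graded free
modules may skip Lemma~\ref{dich}, Lemma~\ref{path}, and
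Proposition~\ref{cyclic}.

\section{Determinantal schemes and their matrices}

Let $K$ be an algebraically closed field, of any characteristic, and let
$R=K[x_0,\ldots,x_r]$. Subschemes of $\PP^r$ are assumed nonempty, and $V(I)$
denotes the affine zero set of an ideal $I$. We write $I_t(M)$ for the ideal of
$t$-minors of a matrix $M$. It is zero if $M$ has fewer than $t$ rows or columns.
Throughout, $1\leq t\leq\min\{m,n\}$ and
$$c=(m-t+1)(n-t+1).$$

\begin{defn}
An $m\times n$ matrix $M=(F_{ij})$ over $R$ is {\em $t$-homogeneous} if all its
minors of size at most $t$ are homogeneous. It is {\em graded} if there are
integers $a_i,b_j$ with $F_{ij}\in R_{a_i+b_j}$ for all $i,j$. A graded matrix is
$t$-homogeneous for every $t$. Following~\cite{go08}, a scheme $X\subset\PP^r$ is
{\em determinantal} if its saturated ideal is $I_t(M)$ for a $t$-homogeneous
$m\times n$ matrix $M$, and has height $c$.
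\end{defn}

\begin{thm}\label{classical}
\
\begin{enumerate}
\item[(i)] {\rm (Eagon, Northcott; \cite[(2.1)]{br88})} If $M$ is an $m\times n$
matrix over $R$ and $I_t(M)\neq R$, then $\hgt I_t(M)\leq c$.
\item[(ii)] {\rm (Hochster, Eagon; \cite[Theorem~1]{ho71}, see also
\cite[Section~5]{br88})} Let $U$ be an $m\times(n+1)$ matrix of indeterminates,
and let $U_j$ consist of its first $j$ columns. Then $I_t(U_n)$ and
$I_t(U_{n-1})+I_{t+1}(U)$ are Cohen-Macaulay ideals of $K[U]$, of heights $c$ and
$c-1$ respectively.
\item[(iii)] {\rm (\cite[(3.5)]{br88})} Let $\fa\subset K[y_1,\ldots,y_s]$ be a
homogeneous Cohen-Macaulay ideal of height $g$. Substitute elements of $R$ for
the $y_i$. If the resulting ideal $\fa R$ is proper of height at least $g$, then
it is Cohen-Macaulay of height $g$.
\end{enumerate}
\end{thm}

In particular, if $M$ is $t$-homogeneous and $\hgt I_t(M)=c\leq r$, then $I_t(M)$
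is Cohen-Macaulay and is the saturated ideal of a determinantal scheme.

We use two more standard facts. The first is Krull's theorem. In a polynomial
ring whose variables have positive degrees, let $\fa$ be a proper homogeneous
ideal and let $g_1,\ldots,g_s$ be forms of positive degree. All components of
$V(\fa)$ contain the origin, so
\begin{equation}\label{krull}
\dim V(\fa)\leq\dim V(\fa+(g_1,\ldots,g_s))+s.
\end{equation}
The second is Gaussian elimination, over any commutative ring. If an $s$-minor
$\delta$ of $M$ is a unit and $s<t$, then
\begin{equation}\label{pivot}
I_t(M)=I_{t-s}(B),
\end{equation}
where $B$ is the $(m-s)\times(n-s)$ Schur complement. The $k$-minors of $B$ are
$\pm\delta^{-1}$ times the $(s+k)$-minors of $M$ that involve the rows and
columns of $\delta$.

\begin{defn}[\cite{ha07}]
A scheme $X$ is obtained from $X'$ by an {\em ascending elementary G-biliaison}
if $X\sim X'+hH$ with $h>0$, as generalized divisors on an arithmetically
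Cohen-Macaulay, generically Gorenstein scheme $Y$ containing both. Here $H$ is
the hyperplane class.
\end{defn}

\begin{rmk}\label{crit}
Let $X,X'$ have Cohen-Macaulay ideals $I,I'$ of height $c$. Linear equivalence of
generalized divisors means isomorphism of their ideal sheaves
(\cite[Proposition~2.4]{ha07}). So to obtain such a biliaison it suffices to find
a homogeneous ideal $J\subseteq I\cap I'$ such that:
\begin{enumerate}
\item[(a)] $J$ is Cohen-Macaulay of height $c-1$;
\item[(b)] $J_P$ is generated by $c-1$ elements for each minimal prime $P$ of $J$;
\item[(c)] $I/J\cong(I'/J)(-h)$ as graded modules, for some $h>0$.
\end{enumerate}
\end{rmk}

The {\em graph} of $M$ has the rows and the columns as vertices, and an edge
joining row $i$ to column $j$ whenever $F_{ij}\neq0$. We call $M$ {\em cyclic} if
$m=n=t+1$ and its graph is a cycle of length $2t+2$.

\begin{ex}
For $t=2$, the cyclic matrix
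$$\left[\begin{array}{ccc} x_1&x_2&0\\ 0&x_3&x_4\\ x_0^2&0&x_5\end{array}\right]$$
defines a determinantal curve in $\PP^5$, supported on a hexagon of lines. The
matrix is not graded, since its determinant is not homogeneous.
\end{ex}

\begin{lemma}\label{dich}
Let $t\geq2$, and let $M$ be $t$-homogeneous with no invertible entry and
$\hgt I_t(M)=c$. Then $M$ is graded or cyclic.
\end{lemma}

\begin{proof}
Suppose a row has $s$ nonzero entries. Together with the $t$-minors of the other
rows they generate an ideal containing $I_t(M)$. By Theorem~\ref{classical}(i)
and~(\ref{krull}), $c\leq s+(m-t)(n-t+1)$. So each row has at least $n-t+1$
nonzero entries.

Give an edge the weight $\deg F_{ij}$ when it is traversed from row to column,
and $-\deg F_{ij}$ in the other direction. If all cycles have total weight zero,
then solving $a_i+b_j=\deg F_{ij}$ along a spanning forest shows that $M$ is
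graded. Otherwise let $C$ be a shortest cycle of nonzero weight, with $k$ rows
and $k$ columns. It has no chord, as a chord would express it as a sum of two
shorter cycles. The corresponding $k$-minor therefore has exactly two nonzero
terms, and their degrees differ. Hence $k\geq t+1$.

No column outside $C$ is joined to three rows of $C$, as this would express $C$
as a sum of three cycles of length at most $2k-2$. Thus every column has at most
two nonzero entries in the rows of $C$. Counting the nonzero entries in these
rows gives
$$0\geq k(n-t+1)-2n=(k-2)(n-k)+k(k-t-1).$$
Since $n\geq k\geq t+1\geq3$, we get $n=k=t+1$. The same argument for the
transpose gives $m=k$, so $M$ is cyclic.
\end{proof}

\section{Heights of the ideals of minors}

\begin{notat}\label{setup}
Let $t\geq2$, and let $M$ be a graded matrix with no invertible entry, such that
$I=I_t(M)$ has height $c\leq r$. Permute the rows and shift the degrees so that
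$a_i\geq a_m=0$ for all $i$. The last row is nonzero, since otherwise
$\hgt I\leq(m-t)(n-t+1)$. Permute the columns so that $F_{mn}\neq0$. Then
$h=b_n=\deg F_{mn}$ is positive. Write $M=[O|u]$, so that the last column $u$ has
entries $u_i\in R_{a_i+h}$. For a column $v$ in the vector space
$E=R_{a_1}\oplus\cdots\oplus R_{a_m}$, set
$$I'=I_t[O|v],\qquad J=I_t(O)+I_{t+1}[O|u|v].$$
These matrices are graded, and $J\subseteq I\cap I'$ by Laplace expansion. For
general $v$ the entry $v_m\in R_0=K$ is invertible.
\end{notat}

\begin{prop}\label{heights}
For general $v\in E$, the ideals $I'$ and $J$ are Cohen-Macaulay of heights $c$
and $c-1$.
\end{prop}

\begin{proof}
Both ideals lie in $I_1(O)$ since $t\geq2$, so they are proper. Let
$d=\dim V(I)=r+1-c$. By Theorem~\ref{classical}(ii) and (iii), it suffices to
show that $\dim V(I')\leq d$ and $\dim V(J)\leq d+1$. Consider
\begin{align*}
W&=\{(x,w)\in\Af^{r+1}\times\Af^m \;:\; \rk\,[O(x)\,|\,w]<t\},\\
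Z&=\{(x,z)\in\Af^{r+1}\times\Af^1 \;:\; \rk\,[O(x)\,|\,u(x)-zv(x)]<t\}.
\end{align*}
Their equations are homogeneous for the positive degrees $\deg w_i=a_i+h$ and
$\deg z=h$. Cutting $W$ with the $m$ equations $w_i=u_i(x)$, or $Z$ with the
equation $z=0$, gives a copy of $V(I)$. By~(\ref{krull}),
$$\dim W\leq d+m,\qquad \dim Z\leq d+1.$$

Since all $a_i\geq0$, evaluation at a point $x\neq0$ is a linear surjection
$E\to K^m$. So the nonempty fibers of the map
$$(\Af^{r+1}\setminus\{0\})\times E\lra\Af^{r+1}\times\Af^m,\qquad
(x,v)\longmapsto(x,v(x))$$
have dimension $\dim E-m$, and the preimage of $W$ has dimension at most
$d+\dim E$. The fiber of this preimage over $v\in E$ is $V(I')\setminus\{0\}$.
Hence $\dim V(I')\leq d$ for general $v$.

Now let $x\in V(J)\setminus V(I')$. At $x$ the matrix $[O|v]$ has rank at least
$t$, and $[O|u|v]$ has rank at most $t$. So $u(x)-zv(x)$ lies in the column space
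of $O(x)$ for some $z\in K$. As $\rk O(x)<t$, we have $(x,z)\in Z$. Thus $V(J)$
is covered by $V(I')$ and the projection of $Z$, and $\dim V(J)\leq d+1$.
\end{proof}

For cyclic matrices we need a special case of a result of Ene, Herzog, and
Qureshi on spread Veronese ideals~\cite{en19}. We include a proof.

\begin{lemma}\label{path}
Let $k\geq1$, $e\geq0$, and $S=K[y_1,\ldots,y_s]$ with $s\geq 2k-2+e$. Let
$\fa_{k,e}\subset S$ be generated by the products of $k$ distinct variables among
$y_1,\ldots,y_{2k-2+e}$, no two of them consecutive. Then $\fa_{k,e}$ is
Cohen-Macaulay of height $e$.
\end{lemma}

\begin{proof}
We have $\fa_{k,0}=0$ and $\fa_{1,e}=(y_1,\ldots,y_e)$. In the other cases put
$y=y_{2k-2+e}$. Then $\fa_{k,e}=\fa_{k,e-1}+y\,\fa_{k-1,e}$, and the generators
of the ideals $\fa_{k,e-1}\subseteq\fa_{k-1,e}$ do not involve $y$. This gives an
exact sequence
$$0\lra (S/\fa_{k-1,e})(-1)\stackrel{y}{\lra}S/\fa_{k,e}\lra
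S/(\fa_{k,e-1}+(y))\lra0.$$
By induction the outer terms are Cohen-Macaulay of codimension $e$, hence so is
the middle one.
\end{proof}

\section{Gaeta's Theorem for determinantal schemes}

In both cases of Lemma~\ref{dich}, one biliaison leads to a matrix with an
invertible entry.

\begin{prop}\label{graded}
In Notation~\ref{setup}, let $v$ be general. Then the scheme defined by $I$ is
obtained from the determinantal scheme defined by $I'$ by an ascending elementary
G-biliaison.
\end{prop}

\begin{proof}
We check the conditions of Remark~\ref{crit}. Proposition~\ref{heights} gives~(a)
and $\hgt I'=c$. For each choice $\Delta$ of $t$ rows and $t-1$ columns of $O$,
and each column vector $w$, let $\Delta(w)$ be the $t$-minor of $[O|w]$ on those
rows, those columns, and $w$. It is linear in $w$, and it lies in $I_t(O)$ when
$w$ is a column of $O$. Modulo $J$, the $\Delta(u)$ generate $I$ and the
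$\Delta(v)$ generate $I'$.

Let $P$ be a minimal prime of $J$. It has height $c-1$, so it contains neither
$I$ nor $I'$. In particular some $\Delta(v)$ is a unit in $R_P$. Hence $R_P^m$
has a basis $e_1,\ldots,e_m$ in which $e_1,\ldots,e_{t-1}$ are columns of $O$ and
$e_t=v$. Write all columns in this basis. Let $\fb\subseteq R_P$ be generated by
the last $m-t+1$ coordinates of the other $n-t$ columns of $O$, and the last
$m-t$ coordinates of $u$. Up to sign these are $t$-minors of $O$ and
$(t+1)$-minors of $[O|u|v]$, so $\fb\subseteq J_P$. Modulo $\fb$, the columns of
$O$ lie in $\langle e_1,\ldots,e_{t-1}\rangle$ and $u$ lies in
$\langle e_1,\ldots,e_t\rangle$, so $J_P\subseteq\fb$. Thus $J_P$ is generated by
$(m-t+1)(n-t)+(m-t)=c-1$ elements, which is~(b).

Let $A=R/J$. We have just seen that over $A_P$ the column $u$ equals $f_Pv$ plus
a combination of columns of $O$, for some $f_P\in A_P$. By linearity,
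$$\Delta(u)=f_P\,\Delta(v)\quad\mbox{in $A_P$, for every $\Delta$.}$$
Since $I\not\subseteq P$, the element $f_P$ is a unit. The ring $A$ has no
embedded primes, so it is a subring of $\prod_PA_P$. Multiplication by the unit
$(f_P)_P$ of this product restricts to an isomorphism $I'/J\to I/J$, which sends
each $\Delta(v)$ to $\Delta(u)$. It therefore raises degrees by $h$, which is~(c).
\end{proof}

\begin{rmk}\label{same}
Row operations turn $v$ into the last unit vector. Then $I'$ is generated by the
$(t-1)$-minors of $M$ that avoid the last row and column, and $J$ by the
$t$-minors that avoid the entry $F_{mn}$. These are the ideals used
in~\cite{go08}, where (b) is also obtained by counting local generators.
\end{rmk}

For a cyclic matrix, a basic double G-link in the sense of~\cite{kl01} suffices.

\begin{prop}\label{cyclic}
Let $t\geq2$, and let $X$ be a determinantal scheme whose matrix $M$ is cyclic
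with no invertible entry. Replacing a nonzero entry of $M$ by $1$ gives a
$t$-homogeneous matrix, whose $t$-minors define a determinantal scheme $X'$.
Moreover, $X$ is obtained from $X'$ by an ascending elementary G-biliaison.
\end{prop}

\begin{proof}
Here $c=4$. List the nonzero entries along the cycle as $f_1,\ldots,f_{2t+1},f$,
and let $M(g)$ be the matrix with $g$ in place of $f$. The terms of the
$s$-minors correspond to the sets of $s$ disjoint edges. For $s\leq t$ the rows
and columns of an $s$-minor span a union of paths, so the minor has at most one
term. Hence $M(1)$ is $t$-homogeneous, and
$$I_t(M(g))=J+gD.$$
Here $J=I_t(M(0))$ is obtained from $\fa_{t,3}$ by substituting $f_i$ for $y_i$,
and $D$ is generated by the products of $t-1$ disjoint edges among
$f_2,\ldots,f_{2t}$.

Put $I=J+fD$ and $I'=J+D$. The ideal $I'=I_t(M(1))$ is proper and contains $I$,
so it has height $4$ by Theorem~\ref{classical}(i). Since $J+(f)\supseteq I$, we
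have $\hgt J\geq3$ by~(\ref{krull}). Lemma~\ref{path} and
Theorem~\ref{classical}(iii) now give condition~(a) of Remark~\ref{crit}.

A minimal prime $P$ of $J$ has height $3$, so it contains neither $f$ nor $D$.
Thus $f$ is a nonzerodivisor modulo $J$, and multiplication by $f$ gives~(c) with
$h=\deg f$. Finally, one of the products $\delta$ generating $D$ is a unit in
$R_P$. Up to sign it is a $(t-1)$-minor of $M(0)$, so by~(\ref{pivot}) the ideal
$J_P$ is generated by the four $t$-minors of $M(0)$ that border it. The one which
uses the row and column of $f$ equals $\pm g\delta$ in $M(g)$, so it vanishes in
$M(0)$. This gives~(b).
\end{proof}

\begin{thm}[Gorla]\label{main}
For every determinantal scheme $X\subset\PP^r$ there is a finite sequence of
ascending elementary G-biliaisons that starts at a linear variety and ends at $X$.
\end{thm}

\begin{proof}
Let $I=I_t(M)$ be the ideal of $X$. We use induction on $t$.

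If $t=1$, then $I$ is generated by a regular sequence of forms $g_1,\ldots,g_c$.
Suppose that one of them, say $g_c$, is not linear. Let $J=(g_1,\ldots,g_{c-1})$
and $I'=J+(\ell)$, where $\ell$ is a linear nonzerodivisor modulo $J$. Both $I/J$
and $I'/J$ are free of rank one over $R/J$, so Remark~\ref{crit} applies with
$h=\deg g_c-1$. After at most $c$ such steps all the generators are linear.

Let $t\geq2$. If $M$ has an invertible entry, then~(\ref{pivot}) gives
$I=I_{t-1}(B)$ for a $(t-1)$-homogeneous matrix $B$ of size $(m-1)\times(n-1)$,
which is graded if $M$ is. The number $c$ is unchanged, so the induction
hypothesis applies to $X$. If $M$ has no invertible entry, it is graded or cyclic
by Lemma~\ref{dich}. By Proposition~\ref{graded} or Proposition~\ref{cyclic}, $X$
is obtained by an ascending elementary G-biliaison from a determinantal scheme
with the same $m,n,t$, whose matrix has an invertible entry. That case has just
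been settled.
\end{proof}

Each decrease of $t$ uses at most one biliaison, and an elementary G-biliaison
can be realized by two G-links (\cite[Theorem~3.5]{ha07}). So we also recover
\cite[Corollary~3.2]{go08}.

\begin{cor}
A determinantal scheme defined by $t$-minors is obtained from a complete
intersection by at most $t-1$ ascending elementary G-biliaisons. Hence it is
glicci.
\end{cor}

\end{document}
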